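\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\Gb}{\boldsymbol{G}}
\newcommand{\G}{\mathbb G}
\newcommand{\Ha}{\mathbb H}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\newcommand{\Pa}{\mathbb P}
\newcommand{\Vu}{\mathbb V}
\newcommand{\MM}{\mathbb M}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\Oc}{\mathcal O}
\newcommand{\toba}{\mathfrak B}
\newcommand{\trid}{\triangleright}
\newcommand{\id}{\operatorname{id}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\PSU}{\mathbf{PSU}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\PSp}{\mathbf{PSp}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
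\theoremstyle{remark}
\newtheorem{setting}[lemma]{Setting}

\begin{document}

\title[Mixed classes are of type C]{Mixed classes in Chevalley and Steinberg groups are of type C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch, Carnovale and Garc\'ia proved that, in a finite simple Chevalley or Steinberg group, every conjugacy class that is neither semisimple nor unipotent collapses. We give a short proof, which shows moreover that all these classes are of type C. It needs no classification of unipotent classes, no tables of centralisers and no computer calculation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns a question on conjugacy classes that comes from the classification of finite-dimensional pointed Hopf algebras over $\mathbb C$. We first recall how the question arises; details can be found in \cite{AFGV,ACG-I}.

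\begin{enumerate}[leftmargin=*]
\item A finite-dimensional pointed Hopf algebra with group of group-like elements $G$ determines a Yetter-Drinfeld module over $G$ whose Nichols algebra is finite-dimensional.

\item A simple Yetter-Drinfeld module is supported on a conjugacy class $\Oc$. Its Nichols algebra $\toba(\Oc,\mathbf q)$ is determined by the rack operation $x\trid y=xyx^{-1}$ on $\Oc$ and a $2$-cocycle $\mathbf q$.

\item The class $\Oc$ \emph{collapses} if $\dim\toba(\Oc,\mathbf q)=\infty$ for every finite faithful $2$-cocycle $\mathbf q$ \cite[Definition 2.2]{AFGV}. Each of three group-theoretical conditions, called types C, D and F, is sufficient for this.
\end{enumerate}

Let $\Gb$ be a finite simple Chevalley or Steinberg group over $\F_q$, where $q$ is a power of the prime $p$. An element of $\Gb$, or its class, is \emph{mixed} if its order is divisible by $p$ but is not a power of $p$. When $\Gb$ has realizations in two characteristics, either may be used. We prove:

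\begin{theorem}\label{thm:main}
Every mixed conjugacy class of $\Gb$ is of type C. In particular, it collapses.
\end{theorem}

The collapse is the main theorem of Andruskiewitsch, Carnovale and Garc\'ia \cite[Theorem 1.1]{ACG-V}, who show that a mixed class is of at least one of the types C, D, F. Its consequences for Hopf algebras are drawn in \cite[Section 6]{ACG-V}. Their proof starts from the analysis of unipotent classes in \cite{ACG-I,ACG-II,ACG-III,ACG-IV}, applied inside the centraliser of the semisimple part. The surviving classes are examined type by type, with the help of lists of semisimple classes and of GAP, while $\PSL_n(q)$ is treated in \cite{ACG-I}. The later papers \cite{ACG-VII,AC} on semisimple classes use this theorem, and we know of no other proof.

Our proof rests on one criterion, Lemma \ref{lem:criterion}, which produces type C from two commuting conjugates acting on a group of prime power order. It is a relative of the criteria for products in \cite[Lemma 2.10]{ACG-I} and \cite[\S 2.2]{ACG-VII}. The closest result is that of Andruskiewitsch and Carnovale \cite[Theorem 2.3]{AC}, where the two conjugates act on a quasi-simple group. From \cite[\S\S 2.5, 2.6, 2.8, 3]{ACG-V} we keep three ideas: to pass to the centraliser of the semisimple part $s$, to compare $s$ with $s^{\pm q}$ and $s^{-1}$, and to test commutation on Jordan components.

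The new point is that, for a mixed element, the required $p$-group is supplied by the Borel-Tits theorem and Thompson's $A\times B$ lemma. These two are commonly used together in local group theory, cf.\ \cite[\S 3.1]{GLS}. As a result, the unipotent part need not lie in a collapsing class of the centraliser: it need only commute with another element of its class. This is why the analysis of unipotent classes can be dispensed with. The only result on Nichols algebras that we use is that type C implies collapse.

The paper is organized as follows. Section \ref{sec:prelim} lists the results we quote and proves the criterion. In Section \ref{sec:mixed} we show, for all types at once, that a counterexample could only occur in $\PSp_{2n}(3)$ or in certain Steinberg groups with $q=2$, with semisimple part of order $2$ or $3$. Sections \ref{sec:chevalley} and \ref{sec:steinberg} exclude these cases by linear algebra.

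\section{Notation and Preliminaries}\label{sec:prelim}

We write $\Oc_x^H$ for the conjugacy class of $x$ in $H$, and $[a,b]=aba^{-1}b^{-1}$. For a subgroup $E$, we set $[E,a]=\langle [e,a]: e\in E\rangle$. Given a prime $\ell$, an element $x$ of a finite group is the product of its $\ell$-part $x_\ell$ and its $\ell'$-part $x_{\ell'}$, both of which are powers of $x$. For $x\in\Gb$ we put $x_u=x_p$ and $x_s=x_{p'}$.

\subsection{The groups $\Gb$}\label{subsec:groups}
We refer to \cite[Chapters 14 and 21--24]{MT} for the basic theory. Let $\G$ be a simply connected simple algebraic group over $\kk=\overline{\F_q}$, and let $F$ be the $q$-Frobenius map composed with a possibly trivial graph automorphism. Put $Z=Z(\G^F)=Z(\G)^F$. Then $\Gb=\G^F/Z$, which is assumed to be simple. The projection $\pi\colon\G^F\to\Gb$ is injective on $p$-subgroups.

Let $\T$ be any $F$-stable maximal torus, with character group $X$, root system $\Phi$, Weyl group $W$ and root subgroups $\U_\gamma$. The map $\chi\mapsto\chi\circ F$ on $X$ equals $q\phi$ for an automorphism $\phi$ of $\Phi$, and $\phi\in W$ exactly in the Chevalley case. It follows that, for $t\in\T^F$ and $\epsilon=\pm1$,
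\begin{equation}\label{eq:frobenius}
\text{if } w=\epsilon\phi \text{ lies in } W, \text{ then } w(t)=t^{\epsilon q}.
\end{equation}
If $-1\notin W$, then $\Phi$ is of type $A_{n-1}$ ($n\ge3$), $D_n$ ($n\geq5$ odd) or $E_6$, and $\operatorname{Aut}\Phi=W\times\{\pm1\}$.

Since $\G$ is simply connected, centralisers of semisimple elements are connected reductive. By the Lang-Steinberg theorem, two semisimple elements of $\G^F$ that are conjugate in $\G$ are therefore conjugate in $\G^F$.

\subsection{Known results on $p$-subgroups}\label{subsec:local}
We need three classical facts.

\begin{enumerate}[leftmargin=*,label=\rm(P\arabic*)]
\item\label{P:BT} (Borel-Tits \cite{BT}; see \cite[Theorems 3.1.3 and 2.6.5]{GLS}.) If $D\neq1$ is a $p$-subgroup of $\Gb$, then $N_{\Gb}(D)$ lies in a proper parabolic subgroup whose unipotent radical $Q$ contains $D$. Moreover, $C_{\Gb}(Q)\le Q$.

\item\label{P:AB} (Thompson; see \cite[Theorem 5.3.4]{Go}.) Let $A\times D$ act on a $p$-group $Q$, where $A$ is a $p'$-group and $D$ is a $p$-group. If $A$ acts trivially on $C_Q(D)$, then it acts trivially on $Q$.

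\item\label{P:coprime} \cite[Theorem 5.3.6]{Go} If a $p'$-group $A$ acts on a $p$-group $E$, then $[[E,A],A]=[E,A]$.
\end{enumerate}

\subsection{Racks of type C}
We use the group-theoretical form of the definition \cite[Lemma 2.8]{ACG-III}.

\begin{definition}
A conjugacy class $\Oc$ of a finite group $M$ is \emph{of type C} if there are $H\le M$ and non-commuting $x,z\in\Oc\cap H$ such that the classes $\Oc_x^H$ and $\Oc_z^H$ are distinct, together generate $H$, and either both have more than $2$ elements or one has more than $4$.
\end{definition}

The next result, which is also used in \cite{ACG-V}, derives from the work of Heckenberger and Vendramin \cite{HV}.

\begin{theorem}[{\cite[Theorem 2.9]{ACG-III}}]\label{thm:C}
Conjugacy classes of type C collapse. \qed
\end{theorem}

All our classes will be shown to be of type C by the following lemma.

\begin{lemma}\label{lem:criterion}
Let $x\ne y$ be commuting elements of a conjugacy class $\Oc$ of a finite group $M$, and let $\ell$ be a prime. Suppose that $E$ is an $\ell$-subgroup of $M$ such that
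\begin{enumerate}[label=\rm(\roman*)]
\item $x$ and $y$ normalise $E$, and $x_\ell$ and $y_\ell$ centralise $E$;
\item $[[E,y],x]\neq1$.
\end{enumerate}
Then $\Oc$ is of type C.
\end{lemma}

\begin{proof}
Put $a=x_{\ell'}$, $b=y_{\ell'}$ and $L=E\langle x,y\rangle$. The elements $x$ and $y$ are not conjugate in $L$. Otherwise $y=e\trid x$ with $e\in E$, so $y_\ell=x_\ell$. Then $yx^{-1}=ba^{-1}$ is an $\ell'$-element equal to $[e,x]\in E$, whence $y=x$.

On $E$, the elements $x$ and $y$ act as $a$ and $b$. By (ii), $a$ fails to commute with $[e,b]=(e\trid b)b^{-1}$ for some $e\in E$, hence with $c:=e\trid b$. Let $z=e\trid y$ and $H=\langle x,z\rangle\le L$. As $c=z_{\ell'}$, we have $xz\ne zx$. The classes $\Oc_x^H$ and $\Oc_z^H$ are distinct and generate $H$.

Since $L/E$ is abelian, $[a,c]$ is a non-trivial element of $E$. So it is not a product of two commuting $\ell'$-elements. But
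\[
[a,c]=a\,(c\trid a)^{-1}=(a\trid c)\,c^{-1}.
\]
Hence $x$ does not commute with $c\trid x$, and $z$ does not commute with $a\trid z$. A class containing non-commuting elements $g,h$ contains the three distinct elements $g$, $h$, $g\trid h$. As $a,c\in H$, both $\Oc_x^H$ and $\Oc_z^H$ have more than $2$ elements.
\end{proof}

\section{Mixed classes}\label{sec:mixed}

We argue by contradiction, and assume the following for the rest of the paper.

\begin{setting}\label{set}
The element $x=x_sx_u\in\Gb$ is mixed, and $\Oc=\Oc_x^{\Gb}$ is not of type C.
\end{setting}

\subsection{Commuting conjugates}
We begin with the main step.

\begin{prop}\label{prop:rigid}
Let $K=C_{\Gb}(x_s)$.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item A $p$-subgroup of $K$ containing $x_u$ contains no other $K$-conjugate of $x_u$.
\item If a power $x_s^j$ is conjugate to $x_s$ in $\Gb$, then $x_s^j=x_s$.
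\end{enumerate}
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{eq:claim}
\text{if $y\in\Oc$ commutes with $x$ and $\langle y_s\rangle=\langle x_s\rangle$, then $y=x$.}
\end{equation}
Indeed, $D=\langle x_u,y_u\rangle$ is a non-trivial $p$-group centralised by the non-trivial $p'$-group $A=\langle x_s\rangle$. With $Q$ as in \ref{P:BT}, the group $A\times D$ acts on $Q$, and $A$ acts non-trivially. By \ref{P:AB}, $A$ acts non-trivially on $E=C_Q(D)$. Now $x_u$ and $y_u$ centralise $E$, and \ref{P:coprime} gives
\[
[[E,y],x]=[[E,A],A]=[E,A]\ne1.
\]
If $y\ne x$, then $\Oc$ is of type C by Lemma \ref{lem:criterion}. This proves \eqref{eq:claim}.

(a) By \eqref{eq:claim}, $x_u$ commutes with no other element of $\Oc_{x_u}^K$. Let $S\le K$ be a $p$-subgroup containing $x_u$. If $C=C_S(x_u)$ were proper in $S$, there would be $g\in N_S(C)\setminus C$, and then $x_u\ne g\trid x_u\in C$, which is impossible. So $x_u\in Z(S)$, and (a) follows.

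(b) Let $g\trid x_s=x_s^j$. Then $g$ normalises $\langle x_s\rangle$, hence $K$. After multiplying $g$ on the left by an element of $K$, we may assume that $x_u$ and $g\trid x_u$ lie in the same Sylow $p$-subgroup $S$ of $K$. Since $x_u\in Z(S)$, the element $g\trid x$ commutes with $x$. By \eqref{eq:claim} it equals $x$.
\end{proof}

\subsection{The centraliser of the semisimple part}\label{subsec:centraliser}
Choose a preimage of $x$ in $\G^F$, with Jordan decomposition $su$. Then $s\notin Z$ and $u\neq1$. Let $\Ha=C_{\G}(s)$. By Sylow's theorem, $u$ lies in the unipotent radical $\U$ of an $F$-stable Borel subgroup $\B$ of $\Ha$. From now on $\T$ is an $F$-stable maximal torus of $\B$. It is a maximal torus of $\G$ containing $s$, and we use the notation of \S\ref{subsec:groups} for it. The root system of $\Ha$ is
\[
\Psi=\{\gamma\in\Phi:\gamma(s)=1\},
\]
and $\B$ determines a $\phi$-stable base $\Delta$ of $\Psi$. Proposition \ref{prop:rigid}(a) gives
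\begin{equation}\label{eq:closed}
\Oc_u^{\Ha^F}\cap\U=\{u\}.
\end{equation}
In particular, $\B^F$ centralises $u$.

For $I\subseteq\Delta$, let $\U_I\le\U$ be generated by the root subgroups of the positive roots in the span of $I$. The group $\U$ is the direct product of the $\U_\Gamma$, where $\Gamma$ runs over the connected components of $\Delta$. Write $u=\prod_\Gamma u_\Gamma$ accordingly.

Condition \eqref{eq:closed} is the kind of hypothesis found in Glauberman's $Z^*$-theorem \cite{Gl}, and the next lemma will not surprise group theorists. We prove it directly.

\begin{lemma}\label{lem:components}
Let $\Gamma$ be a component of $\Delta$ with $u_\Gamma\neq1$, and let $\alpha$ be the sum of the roots in $\Gamma$. Then either $\Gamma$ is of type $A_1$ and $q\le3$, or $\Gamma$ is of type $A_2$ and $q=2$. Moreover, $u_\Gamma\in\U_\alpha$, $\phi(\alpha)=\alpha$ and $\alpha(\T^F)=1$.
\end{lemma}

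\begin{proof}
For a $\phi$-stable $I\subseteq\Delta$, let $\Pa_I\supseteq\B$ be the corresponding parabolic subgroup of $\Ha$, with unipotent radical $\Vu_I$. If $u\in\Vu_I$, then all $\Pa_I^F$-conjugates of $u$ lie in $\U$, so $\Pa_I^F$ centralises $u$ by \eqref{eq:closed}.

Suppose that $u\in\Vu_I$ for every $\phi$-orbit $I$ meeting $\Gamma$, and let $\Sigma$ be the union of these orbits. The groups $\Pa_I^F$ generate $\Pa_\Sigma^F$, which therefore centralises $u$. It contains a representative $g$ of the longest element of the Weyl group of $\Sigma$. Hence $u\in\U\cap g\U g^{-1}=\Vu_\Sigma$, contrary to $u_\Gamma\ne1$. So we may fix a $\phi$-orbit $I$ meeting $\Gamma$ such that $u$ has non-trivial image $v$ in $\Pa_I/\Vu_I$.

Being a single orbit, $I$ consists of $d$ components of type $A_1$ or of $d$ components of type $A_2$, for some $d\geq 1$. The simply connected cover of the derived group of $\Pa_I/\Vu_I$ has group of $F$-fixed points $\SL_2(q^d)$ or $\SU_3(q^d)$, respectively. In this group, $v$ lifts to a unitriangular matrix that commutes with all upper triangular elements. Being central in the unitriangular subgroup, this matrix has just one non-zero off-diagonal entry, in the upper right corner. Conjugation by diagonal elements multiplies that entry by an arbitrary square of $\F_{q^d}^\times$ in the first case, and by an arbitrary element of $\F_{q^d}^\times$ in the second. Thus $q^d\le3$, respectively $q^d=2$. In particular $d=1$ and $I\subseteq\Gamma$.

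It remains to see that $I=\Gamma$. If not, choose $\beta\in\Gamma\setminus I$ adjacent to $I$, and let $J$ be its $\phi$-orbit. As $\U_J^F$ is again the unitriangular subgroup of some $\SL_2$ or $\SU_3$, it contains an element $h$ with non-zero $\beta$-coordinate. Put $m=|I|+1$, and factor out of $\U$ the root subgroups of all roots that are not sums of distinct elements of $I\cup\{\beta\}$. The quotient is the group of unitriangular matrices of size $m+1$. (For $m=2$, this holds because the structure constant of two adjacent simple roots is $\pm1$. For $m=3$, $\phi$ swaps two adjacent nodes, so $\Gamma$ is of type $A$.) In this quotient, $h$ becomes $\id+b\,e_{m,m+1}$ with $b\neq0$, while $u$ has $(1,m)$-entry $c\ne0$. The $(1,m+1)$-entries of $uh$ and $hu$ differ by $bc$, although $h\in\B^F$ centralises $u$. This contradiction gives $I=\Gamma$.

Hence $u_\Gamma\in\U_\alpha$ and $\phi(\alpha)=\alpha$. Finally, $\T^F$ centralises $u_\Gamma$, so $\alpha(\T^F)=1$.
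\end{proof}

Since $u\ne1$, such a component exists. We fix one, together with its root $\alpha$.

\subsection{The action of the Weyl group}
By \S\ref{subsec:groups} and Proposition \ref{prop:rigid}(b), for $w\in W$ and $j\in\mathbb Z$,
\begin{equation}\label{eq:powers}
w(s)\in Zs^j\quad\Longrightarrow\quad s^{j-1}\in Z.
\end{equation}

\begin{prop}\label{prop:list}
One of the following holds.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item $\G^F=\Sp_{2n}(3)$ with $n\ge2$, and $s^2=1$.
\item $\Gb$ is a Steinberg group with $q=2$, and $\Phi$ is of type $A_{n-1}$ $(n\ge4)$, $D_n$ $(n\ge5$ odd$)$ or $E_6$. Moreover $s^3\in Z$, and some $w\in W$ satisfies $w(s)=s^{-2}$ and $w(\alpha)=-\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:components}, $q\le3$. Let $q=3$. The character $\alpha$ is trivial on $\T^F$, the kernel of the separable isogeny $t\mapsto F(t)t^{-1}$ of $\T$. So $\alpha=(3\phi-1)\chi$ for some $\chi\in X$. As $(3\phi-1)\alpha=2\alpha$ and $3\phi-1$ is injective, we get $\alpha=2\chi$. Thus $\langle\alpha,\gamma^\vee\rangle$ is even for all $\gamma\in\Phi$. The Cartan matrices show that this happens only for a long root in type $C_n$, where $C_1=A_1$ and $C_2=B_2$. So $\G^F=\Sp_{2n}(3)$, with $n\ge2$ by simplicity. Here $-1\in W$, so $s^2$ is a scalar by \eqref{eq:powers}. Since $\alpha$ is long and $\alpha(s)=1$, the matrix $s$ has an eigenvalue $\pm1$. Hence $s^2=1$.

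Let $q=2$. Then $s$ has odd order, so neither $s$ nor $s^2$ lies in $Z$. By \eqref{eq:frobenius} and \eqref{eq:powers}, neither $\phi$ nor $-1$ lies in $W$. This leaves the listed groups, as $\PSU_3(2)$ is not simple. For them $w=-\phi$ lies in $W$. It sends $\alpha$ to $-\alpha$ and $s$ to $s^{-2}$, and $s^3\in Z$ by \eqref{eq:powers}.
\end{proof}

\subsection{Exchanging two hyperbolic planes}\label{subsec:planes}
The last lemma of this Section serves both the symplectic and the unitary groups. Suppose that
\begin{equation}\label{eq:classical}
\G^F=\Sp_{2n}(3)\text{ and }s^2=1,\qquad\text{or}\qquad\G^F=\SU_n(2)\text{ and }s^3=1.
\end{equation}
Let $V$ be the natural module over $k=\F_3$, respectively $k=\F_4$, with its form $(\ ,\ )$. For $c\in k$ put $\bar c=c$, respectively $\bar c=c^2$. Then $V$ is the orthogonal sum of the eigenspaces of $s$. The simple factors of $\Ha$ are the symplectic, respectively special linear, groups of the eigenspaces of dimension at least $2$. By Lemma \ref{lem:components}, $u$ acts on each eigenspace trivially or as a transvection, and the latter happens only in dimension $2$ or $3$.

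\begin{lemma}\label{lem:planes}
Assume \eqref{eq:classical}. If $s$ has two eigenspaces of dimension at least $2$, then $\G^F=\Sp_4(3)$.
\end{lemma}

\begin{proof}
Let $V_1$, $V_2$ be such eigenspaces, with eigenvalues $\lambda_1$, $\lambda_2$, and put $\kappa=\lambda_2/\lambda_1\neq1$. Choose isotropic vectors $e_i,f_i\in V_i$ with $(e_i,f_i)=1$ such that $u$ acts on $V_i$ by $v\mapsto v+c_i(v,e_i)e_i$, where $c_i$ may be $0$. With $\Pi_i=\langle e_i,f_i\rangle$, we get a decomposition
\[
V=\Pi_1\perp\Pi_2\perp V_0
\]
that is stable under $s$ and $u$. Let $g\in\G^F$ exchange $e_1$ with $e_2$ and $f_1$ with $f_2$, and fix $V_0$ pointwise. Put $s'=g\trid s$, $u'=g\trid u$ and $y=\pi(s'u')\in\Oc$.

The elements $su$ and $s'u'$ agree on $V_0$, and on each $\Pi_i$ both are scalar multiples of upper unitriangular matrices. So $x$ and $y$ commute. On the three summands, $s's^{-1}$ acts as $\kappa$, $\kappa^{-1}$ and $1$. Hence $y=x$ is possible only if $V_0=0$ and $\kappa^2=1$, that is, only in $\Sp_4(3)$.

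For $c\in k$, let $h_c\in\G^F$ fix $e_1$, $e_2$ and $V_0$ pointwise, and send
\[
f_1\mapsto f_1+c\,e_2,\qquad f_2\mapsto f_2+\bar c\,e_1.
\]
These elements form a $p$-group $E\simeq(k,+)$. It is centralised by $u$ and $u'$, because on $\Pi_1\perp\Pi_2$ all the elements involved are trivial on $\langle e_1,e_2\rangle$ and on the quotient by it. Also $s\trid h_c=h_{\kappa c}$ and $s'\trid h_c=h_{\kappa^{-1}c}$. Therefore $[[\pi(E),y],x]=\pi(E)\ne1$. Since $\Oc$ is not of type C, Lemma \ref{lem:criterion} forces $y=x$.
\end{proof}

\section{Mixed classes in Chevalley groups}\label{sec:chevalley}

The Chevalley groups now reduce to a single one, which is also a Steinberg group.

\begin{prop}\label{prop:chevalley}
If $\Gb$ is a Chevalley group in Setting \ref{set}, then $\Gb=\PSp_4(3)$ and $x$ has order $6$.
\end{prop}

\begin{proof}
We are in case (a) of Proposition \ref{prop:list}. As $s\notin Z$, both eigenspaces of $s$ are non-zero, and they have even dimension. Lemma \ref{lem:planes} gives $\G^F=\Sp_4(3)$. Finally $s^2=1$, and $u^3=1$ by \S\ref{subsec:planes}.
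\end{proof}

\section{Mixed classes in Steinberg groups}\label{sec:steinberg}

In the next three lemmas we are in case (b) of Proposition \ref{prop:list}, and $w$ is the element given there. Since $s^2\notin Z$, we know from \eqref{eq:powers} that
\begin{equation}\label{eq:nonreal}
\sigma(s)\notin Zs^{-1}\quad\text{for all }\sigma\in W.
\end{equation}
We exclude the three types in turn. In types $A$ and $D$, the $\varepsilon_i\in X$ are the usual coordinates.

\begin{lemma}\label{lem:A}
$\Phi$ is not of type $A_{n-1}$.
\end{lemma}

\begin{proof}
Otherwise $\G^F=\SU_n(2)$ with $n\ge4$. Write $\alpha=\varepsilon_i-\varepsilon_j$ and $\lambda=\varepsilon_i(s)=\varepsilon_j(s)$. The permutation $w$ exchanges $i$ and $j$, so $\lambda^{-2}=\lambda$. As $s^3$ is a scalar, $s^3=1$ and \S\ref{subsec:planes} applies.

By Lemma \ref{lem:planes}, only one eigenspace $V_1$ of $s$ has dimension greater than $1$. Thus $u$ is a transvection and $\dim V_1\le3$. Choose a hyperbolic plane $\Pi\subseteq V_1$ such that $u$ is trivial on $\Pi^\perp$. On $\Pi^\perp$, which has dimension $n-2\ge2$, the eigenvalues of $s$ are pairwise distinct. Take an orthonormal eigenbasis of $\Pi^\perp$. Let $g$ exchange two of its vectors, and fix the others and $\Pi$ pointwise. Then $g\in\G^F$, because $p=2$. The element $s'=g\trid s$ commutes with $s$ and $u$, and agrees with $s$ on $\Pi$ but not on $\Pi^\perp$. Hence $y=\pi(s'u)=\pi(g)\trid x$ commutes with $x$, and $y\ne x$.

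Let $E$ be the subgroup of order $3$ of $\SU(\Pi)\simeq\mathbb S_3$; it meets $Z$ trivially. It is centralised by $s$ and $s'$, which are scalars on $\Pi$, and inverted by $u$. So Lemma \ref{lem:criterion} applies to $\pi(E)$ with $\ell=3$, and $\Oc$ is of type C, a contradiction.
\end{proof}

\begin{lemma}\label{lem:D}
$\Phi$ is not of type $D_n$ with $n\ge5$ odd.
\end{lemma}

\begin{proof}
Otherwise $Z(\G)=1$, as $p=2$. So $s^3=1$, and elements of $\T$ are determined by the values of the $\varepsilon_i$. If some $\varepsilon_i(s)=1$, then changing the signs of the other $n-1$ coordinates is an element of $W$ that inverts $s$, against \eqref{eq:nonreal}. So every $\varepsilon_i(s)$ is a primitive cube root of $1$. Then $\Psi$ is of type $A_{n-1}$, and has no component of type $A_1$ or $A_2$. This contradicts Lemma \ref{lem:components}.
\end{proof}

\begin{lemma}\label{lem:E}
$\Phi$ is not of type $E_6$.
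\end{lemma}

\begin{proof}
Otherwise the roots orthogonal to $\alpha$ form a Levi subsystem of type $A_5$, whose root subgroups generate a group $\MM\simeq\SL_6(\kk)$. We have $\T=\alpha^\vee(\kk^\times)(\T\cap\MM)$. The root $\alpha$ is trivial on the second factor, and $\alpha(\alpha^\vee(c))=c^2$. Since $p=2$, it follows that $\ker\alpha=\T\cap\MM$. So we may regard $s$ as a diagonal matrix in $\SL_6(\kk)$, and $Z$, which has order $3$, as the group of scalar matrices. Write $s^3=\zeta\id$.

The reflection $s_\alpha$ fixes $s$. The product $ws_\alpha$ fixes $\alpha$, so it lies in the Weyl group $\mathbb S_6$ of $\MM$. Hence $s$ and $s^{-2}=\zeta^{-1}s$ have the same eigenvalues, with multiplicities. If $\zeta\ne1$, then each cube root of $\zeta$ occurs twice, and $\det s=\zeta^2\neq1$. Thus $\zeta=1$.

The multiplicities of the three cube roots of $1$ as eigenvalues of $s$ add up to $6$, and $\det s=1$ makes them congruent modulo $3$. As $0+3+6>6$, two of these roots, say $\lambda$ and $\mu$, have the same multiplicity. The map $\nu\mapsto\lambda\mu\nu^{-1}$ exchanges $\lambda$ and $\mu$ and fixes the third root. So an element of $\mathbb S_6$ sends $s$ to $\lambda\mu s^{-1}$, against \eqref{eq:nonreal}.
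\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:list} and Lemmas \ref{lem:A}, \ref{lem:D} and \ref{lem:E}, every mixed class of a simple Steinberg group is of type C. By Proposition \ref{prop:chevalley}, a counterexample in a Chevalley group would consist of elements of order $6$ in $\PSp_4(3)$. Under the isomorphism $\PSp_4(3)\simeq\PSU_4(2)$ it would be a mixed class of a Steinberg group, hence of type C. So all mixed classes are of type C, and they collapse by Theorem \ref{thm:C}.
\end{proof}

\end{document}
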